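\documentclass[11pt]{article}
\usepackage[letterpaper,top=1.2in,bottom=1.2in,left=1.4in,right=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openquestion}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\title{\bf A Tight Factor of Two for Cycle Cut Instances of the Asymmetric Traveling Salesman Problem}
\author{Claude}
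\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integrality gap of the Held--Karp relaxation of the asymmetric traveling salesman problem (ATSP) on cycle cut instances, those in which the tight sets of an optimal solution contain a binary hierarchy. The gap is exactly $2$, the value conjectured for all instances, and a deterministic polynomial-time algorithm attains it. The same holds for the path version. The depth of the hierarchy and the denominators of the solution are unrestricted.

More generally, we round a solution within a factor $\ell$ whenever it has a hierarchy of tight sets in which no level contains a directed cycle with more than $\ell$ edges. The main step is a lifting theorem: a suitably marked random tour can be extended through a contracted tight set with no loss in the guarantee. The conjecture for general instances remains open.
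\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} approximation algorithms, asymmetric traveling salesman problem, integrality gap, arborescence packing}

\section{Introduction}

In the asymmetric traveling salesman problem (ATSP) we look for a cheapest closed walk through all vertices of a directed graph with nonnegative edge weights. The usual benchmark for an approximation algorithm is the standard linear programming relaxation, whose value is the \emph{Held--Karp lower bound}.

Frieze, Galbiati and Maffioli~\cite{FGM82} gave a $\log_2 n$-approximation, and Asadpour et al.~\cite{AGMOS17} improved this to $O(\log n/\log\log n)$ using thin spanning trees. Svensson, Tarnawski and V\'egh~\cite{STV20} obtained the first constant factor, $506$. Their framework was refined by Traub and Vygen~\cite{TV22,TV25} and by Vygen~\cite{Vyg26}. The best published guarantee, for tours and for paths, is just below $12.27$ and is due to Hajiaghayi and Yun~\cite{HY26}. The recent proof of the strong thin tree conjecture~\cite{OAI26} gives another route to a constant factor, with an unspecified constant.

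On the other side, Charikar, Goemans and Karloff~\cite{CGK06} showed that the integrality gap is at least $2$. The first open question of~\cite{STV20} asks whether $2$ is also an upper bound. It is one for half-integral solutions $x$, since then $2x$ is itself a tour. For other solutions the laminar algorithms lose much more. One source of loss is the nesting of tight sets: a tour found after contracting a tight set has to be extended into that set, and the extensions have to be paid for at all levels together.

\medskip

In this paper we show that nesting, by itself, costs nothing beyond the factor $2$. Call a set $S$ of vertices \emph{tight} if the LP solution $x$ sends exactly one unit into it. We say that $x$ is a \emph{cycle cut solution} if the vertex set can be split recursively into two parts, down to single vertices, so that every part with at least two vertices is tight. A \emph{cycle cut instance} is an instance with an optimal solution of this kind. This is the directed counterpart of a class studied by Jin, Klein and Williamson~\cite{JKW23}, who proved the conjectured bound $4/3$ for half-integral cycle cut instances of the symmetric problem. We make no assumption on denominators, and Example~\ref{ex:fan} shows that they are unbounded even at extreme points.

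\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a cycle cut solution $x$ and nonnegative weights $w$, returns a tour of weight at most $2w^\top x$. The integrality gap of the Held--Karp relaxation on cycle cut instances is exactly $2$. Both statements also hold for the Asymmetric Traveling Salesman Path Problem.
\end{theorem}

The lower bound in Theorem~\ref{thm:main} comes from the graphs of~\cite{CGK06}, which are cycle cut instances. The upper bound is a special case of a result on arbitrary hierarchies of tight sets. The \emph{level} of a set in such a hierarchy is the part of the support of $x$ that lies inside the set, with each child contracted. The \emph{circumference} of the hierarchy is the largest number of edges on a directed cycle in any level.

\begin{theorem}\label{thm:general}
Let $x$ be a solution to the Held--Karp relaxation that has a hierarchy of circumference at most $\ell$. Then $\ell x$ dominates a convex combination of tours. Given $x$, the hierarchy and nonnegative weights $w$, a tour of weight at most $\ell\, w^\top x$ can be found in deterministic polynomial time.
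\end{theorem}

For example, the factor is at most $\ell$ if every set has at most $\ell$ children. It is $2$ if every level is a bidirected tree, however many children there are. Corollary~\ref{cor:closure} extends the factor $2$ to a larger class that is also closed under convex combinations.

These results fall short of answering the question of~\cite{STV20}. A general solution can have levels with long cycles, and we do not improve the guarantee of~\cite{HY26} for such solutions. Section~\ref{sec:conclusion} shows where the method stops.

\subsection{Brief overview of approach and outline of paper}

We undo the contractions of tight sets one at a time, from the top of the hierarchy down, and maintain a random tour throughout. The idea is already visible for a tight set $S=\{a,b\}$ in which $a$ and $b$ are tight as well. Here $x(a,b)+x(b,a)=1$.

Suppose that the tour passes through $S$ on a random entering edge and a random leaving edge, each distributed according to $x$ but with an arbitrary dependence between them. Let $\mu$ be the probability that the pass enters and leaves at $a$. Flow conservation shows that it enters and leaves at $b$ with the same probability $\mu$. In all other cases the pass uses $(a,b)$ or $(b,a)$ and visits both vertices, and these uses leave exactly $\mu$ of the value of each of the two edges unspent. So the cycle $a\to b\to a$ is needed with probability $2\mu$, and twice its unspent value pays for it.

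To repeat this inside $a$ and $b$, which may themselves be contracted sets, we need two further facts. First, each of $a$ and $b$ receives one pass whose edges are again distributed \emph{exactly} according to $x$. We mark this pass, and only the marked pass is responsible for visiting the inside. Second, the unmarked passes are dominated, in expectation, by the marked one. They can therefore be routed in the same way, within the second copy of $x$. Edmonds' theorem on disjoint arborescences extends all of this to tight sets of any size.

Processing a hierarchy of tight sets from the top down while controlling the distribution of boundary edges is also the plan of~\cite{JKW23}; their invariant concerns parities, and ours is different. Contracting tight sets and lifting tours through them comes from~\cite{STV20}. There, each pass is routed on a fixed path and charged at its worst-case weight, whereas we route passes at random so that together they fit inside $x$.

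\medskip

Section~\ref{sec:prelim} contains the preliminaries. Part~I defines marked tours and proves the lifting theorem. Part~II derives Theorem~\ref{thm:general} and its path version, proves the lower bound, and assembles Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are directed and have at least two vertices. Parallel edges are allowed and loops are not. For $S\subseteq V$, the sets $\delta^-(S)$, $\delta^+(S)$ and $E(S)$ consist of the edges that enter $S$, leave $S$, and have both ends in $S$. The graph $G[S]$ is $(S,E(S))$. The graph $G/S$ arises by contracting $S$ and deleting $E(S)$; we identify its edges with the corresponding edges of $G$.

Paths and cycles are directed and simple, and a path may consist of one vertex. We write $|C|$ for the number of edges of a cycle $C$. A \emph{tour} is an edge multiset $F$ that connects $V$ and has equal in-degree and out-degree at every vertex. Its vector of multiplicities is $\one_F$.

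\subsection{Held--Karp Relaxation}

For a graph $G=(V,E)$ with weights $w:E\to\R_+$, the relaxation is
\begin{equation}\tag{$\LP(G,w)$}
\begin{aligned}
\text{minimize}\quad & w^\top x\\
\text{subject to}\quad & x(\delta^-(v))=x(\delta^+(v)) && \text{for } v\in V,\\
& x(\delta^-(S))\ge 1 && \text{for } \emptyset\ne S\subsetneq V,\\
& x\ge 0.
\end{aligned}
\end{equation}
By a \emph{solution} we mean a pair $(G,x)$ with $x$ rational and feasible. The first constraints give $x(\delta^-(S))=x(\delta^+(S))$ for every $S$. A set is \emph{tight} if $x(\delta^-(S))=1$, and a vertex $v$ is tight if $\{v\}$ is. If $S\subsetneq V$ is tight, then $(G/S,x)$ is a solution in which the new vertex is tight.

The function $S\mapsto x(\delta^-(S))$ is submodular. Hence, if $A$ and $B$ are tight, $A\cap B\ne\emptyset$ and $A\cup B\neq V$, then $A\cup B$ is tight.

\subsection{Hierarchies and Cycle Cut Solutions}

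\begin{definition}\label{def:hierarchy}
A \emph{hierarchy} of a solution $(G,x)$ is a laminar family $\cL$ that contains $V$ and all singletons, and whose other members are tight. The \emph{children} of $S\in\cL$ are the maximal members properly contained in $S$. For $|S|\ge2$, the \emph{level} of $S$ is obtained from $G[S]$ by deleting the edges with $x(e)=0$ and contracting each child. The \emph{circumference} of $\cL$ is the maximum of $|C|$ over all cycles $C$ in all levels.

The hierarchy is \emph{binary} if every non-singleton member has two children. A \emph{cycle cut solution} is a solution that has a binary hierarchy.
\end{definition}

A binary hierarchy has circumference at most $2$.

\begin{example}\label{ex:fan}
Let $k\ge2$ and $V=\{v_0,\dots,v_{k+1}\}$. Put value $1-1/k$ on $(v_{i+1},v_i)$ for $0\le i\le k$. Put value $1/k$ on $(v_{k+1},v_0)$, and on $(v_0,v_i)$ and $(v_i,v_{k+1})$ for $1\le i\le k$. Every vertex has in-degree and out-degree one.

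Consider a nonempty set $X$ that misses $v_{k+1}$, and let $v_j$ be its vertex of largest index. Then $(v_{j+1},v_j)$ enters $X$, and so does one of $(v_{k+1},v_0)$ and $(v_0,v_j)$. Thus $x$ is feasible. The prefixes $\{v_0,\dots,v_j\}$ with $j\le k$ are tight, so $x$ is a cycle cut solution.

It is also an extreme point. Indeed, take any solution on these edges in which the prefixes and singletons are tight, and let $\theta$ be its value on $(v_{k+1},v_0)$. The prefixes force value $1-\theta$ on each $(v_{i+1},v_i)$. The singletons then force value $\theta$ on all other edges, and the out-degree of $v_0$ gives $\theta=1/k$.
\end{example}

A binary hierarchy need not be supplied with the input, because it can be found greedily.

\begin{lemma}\label{lem:greedy}
Let $(G,x)$ be a cycle cut solution with at least three vertices. Then it has a tight set of size two, and for every such set $S$ the solution $(G/S,x)$ is a cycle cut solution.
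\end{lemma}

\begin{proof}
Let $\cL$ be a binary hierarchy. A minimal non-singleton member of $\cL$ has two vertices and differs from $V$, so it is tight.

Now let $S=\{u,v\}$ be any tight pair. For $A\in\cL$, put $A'=A\cup\{v\}$ if $u\in A$, and $A'=A\setminus\{v\}$ otherwise. This deletes the leaf $v$ from the binary tree and replaces the leaf $u$ by $S$. The distinct nonempty sets $A'$ therefore form a binary laminar family on the vertices of $G/S$.

It remains to check that $A'$ is tight when $A'\ne V$ and $A'$ has at least two vertices in $G/S$. In that case $A$ is tight. If $A$ contains both or neither of $u$ and $v$, then $A'=A$. If it contains only $u$, then $A'=A\cup S$ is tight by submodularity. If it contains only $v$, then $V\setminus A'=(V\setminus A)\cup S$ is tight for the same reason.
\end{proof}

\subsection{Packing Arborescences}

An \emph{arborescence rooted at $r$} is a spanning tree directed away from $r$. We use Edmonds' theorem~\cite{Edm73}, together with its algorithmic version for capacities given in binary, due to Gabow and Manu~\cite{GM98}.

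\begin{theorem}[\cite{Edm73,GM98}]\label{thm:edmonds}
Let $D$ be a graph with a vertex $r$, let $x\ge0$ be a vector on its edges, and let $K$ be a positive integer such that $Kx$ is integral. Suppose that $x(\delta^-(X))\ge1$ for every nonempty vertex set $X$ with $r\notin X$. Then there are $K$ arborescences rooted at $r$ such that each edge $a$ lies in at most $Kx(a)$ of them. They can be computed in time polynomial in the encoding length, as a list of polynomially many arborescences with integer multiplicities.
\end{theorem}

Choosing one of the $K$ arborescences uniformly gives a random arborescence that contains each edge $a$ with probability at most $x(a)$.

\part{Lifting Through a Tight Set}

In this part we define the invariant that our random tours satisfy. We first establish it in some simple cases and then show that it survives when a contracted tight set is expanded.

\section{Marked Tours}\label{sec:marked}

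A tour enters a vertex $v$ as often as it leaves it, so we can match the edge copies entering $v$ with those leaving $v$. We call each matched pair a \emph{pass} at $v$. Its \emph{type} is the pair $(e,f)\in\delta^-(v)\times\delta^+(v)$ of underlying edges. The matching is only a bookkeeping device and need not come from an Euler walk.

A \emph{marked tour} of $(G,x)$ is a tour together with such a matching at every tight vertex, in which one pass at every tight vertex is marked.

A \emph{coupling} at a tight vertex $v$ is a probability distribution $\pi$ on $\delta^-(v)\times\delta^+(v)$ with
\[
\sum_{f}\pi(e,f)=x(e)\ \text{ for } e\in\delta^-(v),
\qquad
\sum_{e}\pi(e,f)=x(f)\ \text{ for } f\in\delta^+(v).
\]

\begin{definition}\label{def:rounding}
Let $\rho\ge1$. A \emph{$\rho$-rounding} of $(G,x)$ is a random marked tour $F$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
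\item\label{R1} $\E[\one_F]\le\rho x$.
\item\label{R2} At every tight vertex $v$, the distribution $\pi_v$ of the type of the marked pass is a coupling.
\item\label{R3} At every tight vertex $v$ and for every type $(e,f)$, the expected number of passes of this type, marked or not, is at most $\rho\,\pi_v(e,f)$.
\end{enumerate}
\end{definition}

Property~\ref{R1} is the one we are after. The other two are what is needed to continue inside $v$ when $v$ stands for a contracted set.

We will use the following operation twice. Let $q=\sum_C\lambda_C\one_C$ be a combination of cycles with positive coefficients. Let $A$ be a random edge set with $\Pr[a\in A]\le q(a)$ for all $a$. To \emph{close} $A$, we draw for each $a\in A$ a cycle $C_a$ containing $a$, taking $C$ with probability $\lambda_C/q(a)$. We then take one copy of $C_a$ for each $a\in A$.

\begin{fact}\label{fact:close}
For every cycle $C$ and every $a\in C$,
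\[
\Pr[a\in A\text{ and }C_a=C]=\lambda_C\cdot\frac{\Pr[a\in A]}{q(a)}\le\lambda_C,
\]
with equality if $\Pr[a\in A]=q(a)$. In particular, the expected number of copies of $C$ is at most $|C|\lambda_C$.
\end{fact}

For $g\in\delta^-(v)$ and $h\in\delta^+(v)$ we write
\begin{equation}\label{eq:beta}
\beta_v(g,h)=\sum_{C:\ g,h\in C}\lambda_C .
\end{equation}
A cycle visits $v$ at most once. Hence $\sum_h\beta_v(g,h)=q(g)$ and $\sum_g\beta_v(g,h)=q(h)$.

\begin{lemma}\label{lem:base}
Let $(G,x)$ be a solution. If $x$ is a nonnegative combination of cycles with at most $\rho$ edges each, then $(G,x)$ has a $\rho$-rounding.
\end{lemma}

\begin{proof}
Fix a vertex $r$ and let $A$ be the random arborescence rooted at $r$ given by Theorem~\ref{thm:edmonds}. If $r$ is tight, add to $A$ one edge of $\delta^-(r)$, taking $a$ with probability $x(a)$. Now $\Pr[a\in A]\le x(a)$ for all $a$. Exactly one edge of $A$ enters each tight vertex, so equality holds whenever the head of $a$ is tight.

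Close $A$ using the given decomposition of $q=x$, and let $F$ be the union of the cycles obtained. It is Eulerian and contains $A$, so it is a tour. Each cycle copy defines one pass at each of its vertices. At a tight vertex $v$ we mark the pass of $C_a$, where $a$ is the edge of $A$ entering $v$.

By the equality case of Fact~\ref{fact:close}, we have $\pi_v=\beta_v$, which is a coupling. Each cycle $C$ is taken at most $\rho\lambda_C$ times in expectation, which gives \ref{R1} and~\ref{R3}.
\end{proof}

\begin{lemma}\label{lem:easy}
\begin{enumerate}[(a)]
\item If $kx$ is integral for a positive integer $k$, then $(G,x)$ has a $k$-rounding.
\item If $x$ is a convex combination of solutions on $G$ that have $\rho$-roundings, then $(G,x)$ has a $\rho$-rounding.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the tour $kx$. It has $k$ passes at each tight vertex, and we mark one of them uniformly at random. For (b), a vertex that is tight for $x$ is tight for every solution with a positive coefficient. The three properties are linear, so they hold for the corresponding mixture of roundings.
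\end{proof}

\section{Paths and Cycles in a Tight Set}\label{sec:paths}

Throughout this section, $(G,x)$ is a solution, $S\subsetneq V$ is tight, and $s$ is the vertex of $G/S$ that represents $S$. We fix an arbitrary coupling $\pi$ at $s$. We show that $x$ has room inside $S$ to route the passes prescribed by $\pi$, and that what is left over is a circulation that reaches the vertices these routes miss.

\begin{lemma}\label{lem:triple}
There is a random triple $(e,f,T)$ such that
\begin{enumerate}[(a)]
\item $(e,f)$ has distribution $\pi$;
\item $T$ is an arborescence of $G[S]$ rooted at $\head(e)$;
\item $\Pr[a\in T]\le x(a)$ for every $a\in E(S)$, with equality if $\head(a)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract $V\setminus S$ to a vertex $r$. Every nonempty $X\subseteq S$ has $x(\delta^-(X))\ge1$. So Theorem~\ref{thm:edmonds} gives a random arborescence $T^+$ rooted at $r$ with $\Pr[a\in T^+]\le x(a)$ for all $a$.

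The arborescence $T^+$ always contains an edge of $\delta^-(S)$, and the expected number of such edges is at most $x(\delta^-(S))=1$. Hence it always contains exactly one such edge $e$, and $e$ is distributed according to $x$. Put $T=T^+\setminus\{e\}$. Given $T^+$, choose $f$ with probability $\pi(e,f)/x(e)$.

This gives (a), (b) and the inequality in (c). If $v\in S$ is tight, then exactly one edge of $T^+$ enters $v$ and $x(\delta^-(v))=1$. So none of the inequalities for edges entering $v$ can be strict.
\end{proof}

Given a triple, let $P$ be the path in $T$ from $\head(e)$ to $\tail(f)$. The \emph{route} of the triple consists of $e$, $P$ and $f$. Define vectors on $E(S)$ by
\[
p(a)=\Pr[a\in P],\qquad q(a)=x(a)-p(a).
\]

\begin{lemma}\label{lem:rest}
The vector $q$ is a nonnegative circulation in $G[S]$. For every $a\in E(S)$ we have $\Pr[a\in T\setminus P]\le q(a)$, with equality if $\head(a)$ is tight.
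\end{lemma}

\begin{proof}
Since $P\subseteq T$, the second statement follows by subtracting $p(a)$ in Lemma~\ref{lem:triple}(c). It implies $q\ge0$.

The route enters each $v\in S$ as often as it leaves it. Its expected incidence vector is $p$ on $E(S)$, and it is $x$ on $\delta^-(S)\cup\delta^+(S)$ because $\pi$ is a coupling. Subtracting this vector from $x$ preserves flow conservation at every $v\in S$. On the edges incident to $S$, the difference is $q$ inside $S$ and zero on the boundary.
\end{proof}

We fix a decomposition $q=\sum_C\lambda_C\one_C$ into cycles. All these cycles lie in $G[S]$ and in the support of $x$. For $v\in S$, let $\alpha_v(g,h)$ be the probability that the route enters $v$ on $g$ and leaves $v$ on $h$. Let $\beta_v$ be as in~\eqref{eq:beta}.

\begin{lemma}\label{lem:coupling}
For every tight $v\in S$, the function $\alpha_v+\beta_v$ is a coupling at $v$.
\end{lemma}

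\begin{proof}
Let $g\in\delta^-(v)$. If $g\in E(S)$, then summing over $h$ gives $p(g)+q(g)=x(g)$. If $g\in\delta^-(S)$, then $\beta_v$ contributes nothing and $\alpha_v$ contributes $\Pr[e=g]=x(g)$. The argument for the edges leaving $v$ is the same, with $f$ in place of $e$.
\end{proof}

\section{The Lifting Theorem}\label{sec:lift}

\begin{theorem}\label{thm:lift}
Let $S\subsetneq V$ be tight for the solution $(G,x)$. Suppose that every cycle of $G[S]$ in the support of $x$ has at most $\rho$ edges. If $(G/S,x)$ has a $\rho$-rounding $F$, then $(G,x)$ has a $\rho$-rounding that agrees with $F$ outside $E(S)$.
\end{theorem}

\begin{proof}
Let $\pi=\pi_s$ be the distribution of the marked pass of $F$ at $s$. It is a coupling by~\ref{R2}, so Section~\ref{sec:paths} applies. By~\ref{R3}, every type that occurs at $s$ has positive probability under $\pi$. We obtain $F'$ from $F$ as follows.
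\begin{enumerate}
\item For every pass at $s$, say of type $(e,f)$, draw a triple from the distribution of Lemma~\ref{lem:triple} conditioned on $(e,f)$. Add its path.
\item Let $(e,f,T)$ be the triple drawn for the marked pass, and let $P$ be its path. Close $T\setminus P$ using the decomposition of $q$, and add the resulting cycles.
\end{enumerate}
The triple in Step~2 has exactly the distribution of Lemma~\ref{lem:triple}, because the marked pass has distribution $\pi$. So Lemma~\ref{lem:rest} allows us to close $T\setminus P$ and to use Fact~\ref{fact:close}.

Outside $S$ we keep the passes and marks of $F$. Inside $S$, each route and each cycle copy defines one pass at each vertex it visits. Let $v\in S$ be tight. If $v$ lies on $P$, we mark the pass of the route from Step~2. Otherwise $v$ is entered by a unique edge $a\in T\setminus P$, and we mark the pass of $C_a$ at $v$.

\medskip\noindent\textbf{$F'$ is a tour.}
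Step~1 balances the degrees at all vertices of $S$, and Step~2 adds only cycles. Every edge of $T$ lies on $P$ or on its own cycle, so $F'$ contains $T$ and connects $S$. Contracting $S$ in $F'$ gives the connected multiset $F$. Hence $F'$ is connected.

\medskip\noindent\textbf{Property \ref{R1}.}
Only the edges of $E(S)$ need to be checked. Let $N(e,f)\le\rho\,\pi(e,f)$ be the expected number of passes of type $(e,f)$ at $s$. The expected number of copies of $a\in E(S)$ added in Step~1 is
\begin{equation}\label{eq:step1}
\sum_{e,f}N(e,f)\Pr[a\in P\mid e,f]\ \le\ \rho\sum_{e,f}\pi(e,f)\Pr[a\in P\mid e,f]\ =\ \rho\,p(a).
\end{equation}
By Fact~\ref{fact:close}, Step~2 adds each cycle $C$ at most $|C|\lambda_C\le\rho\lambda_C$ times in expectation. It therefore contributes at most $\rho\,q(a)$. The total is at most $\rho\,x(a)$.

\medskip\noindent\textbf{Property \ref{R2}.}
Let $v\in S$ be tight and let $(g,h)$ be a type at $v$. With probability $\alpha_v(g,h)$, the vertex $v$ lies on $P$ and its marked pass has type $(g,h)$. The marked pass comes from a cycle and has type $(g,h)$ precisely when $g\in T\setminus P$ and $h\in C_g$. Since the head of $g$ is tight, equality holds in Lemma~\ref{lem:rest} and in Fact~\ref{fact:close}. This event therefore has probability $\beta_v(g,h)$. Thus $\pi_v=\alpha_v+\beta_v$, which is a coupling by Lemma~\ref{lem:coupling}.

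\medskip\noindent\textbf{Property \ref{R3}.}
The computation in~\eqref{eq:step1} shows that the routes create at most $\rho\,\alpha_v(g,h)$ passes of type $(g,h)$ at $v$ in expectation. The cycles create at most $\rho\,\beta_v(g,h)$. The sum is at most $\rho\,\pi_v(g,h)$.
\end{proof}

\part{Upper and Lower Bounds}

We now apply the lifting theorem at every level of a hierarchy. We then show that the factor $2$ cannot be improved for binary hierarchies.

\section{Rounding Along a Hierarchy}\label{sec:upper}

\begin{lemma}\label{lem:induct}
A solution with a hierarchy $\cL$ of circumference at most $\ell$ has an $\ell$-rounding.
\end{lemma}

\begin{proof}
We use induction on the number of non-singleton members of $\cL$. If $V$ is the only one, then every cycle in the support of $x$ has at most $\ell$ edges, and Lemma~\ref{lem:base} applies.

Otherwise let $S\ne V$ be a minimal non-singleton member. Its level is the support of $x$ in $G[S]$. Contracting $S$ gives a solution with a hierarchy that has the same levels as $\cL$, except for that of $S$. By induction it has an $\ell$-rounding, and Theorem~\ref{thm:lift} completes the proof.
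\end{proof}

\subsection{Polynomial-Time Algorithm: Proof of Theorem~\ref{thm:general}}\label{sec:alg}

The first statement of Theorem~\ref{thm:general} is property~\ref{R1} in Lemma~\ref{lem:induct}. For the second, we compute all the distributions in the construction and then find its cheapest possible outcome.

\paragraph{Computing the distributions.}
Let $K$ be a common denominator of $x$. We process the non-singleton members of $\cL$ from the top down, and we keep all coupling probabilities and cycle coefficients multiples of $1/K$.

For $V$, we compute the arborescences and the cycle decomposition of Lemma~\ref{lem:base} in the level of $V$. This yields a coupling $\pi_R=\beta_R$ for every non-singleton child $R$.

For $S\ne V$ we are given the coupling $\pi_S$, and we work with the children of $S$ contracted. Theorem~\ref{thm:edmonds} gives the $K$ arborescences $T^+$ of Lemma~\ref{lem:triple}. Exactly $Kx(e)=\sum_fK\pi_S(e,f)$ of them contain a given $e\in\delta^-(S)$. Instead of drawing $f$ independently, we assign the edge $f$ to exactly $K\pi_S(e,f)$ of these, splitting multiplicities where necessary. The result is a list of polynomially many triples whose probabilities are multiples of $1/K$. It satisfies Lemma~\ref{lem:triple}, which is all that the later arguments use.

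The vectors $Kp$ and $Kq$ are integral, so $q$ decomposes into at most $|E|$ cycles with coefficients that are multiples of $1/K$. Finally, we put $\pi_R=\alpha_R+\beta_R$ for every non-singleton child $R$.

\paragraph{Choosing the cheapest outcome.}
Fix $S\ne V$ and a type $(e,f)$ with $\pi_S(e,f)>0$. Let $U_S(e,f)$ be the least total weight inside $S$ that the construction can generate from one unmarked pass of this type. Let $M_S(e,f)$ be the same quantity for a marked pass. Both are zero for singletons.

If a route or cycle $Q$ in the level of $S$ visits the child $R$, write $Q_R$ for the type of its pass at $R$. For non-singleton $R$ this type has positive probability under $\pi_R$. Write $R_a$ for the child that the edge $a$ enters. The random choices made for different passes do not constrain each other, so
\begin{align*}
U_S(e,f)&=\min\Big\{w(P)+\sum_{R\text{ on }P}U_R(Q_R)\Big\},\\
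M_S(e,f)&=\min\Big\{w(P)+\sum_{R\text{ on }P}M_R(Q_R)+\sum_{a\in T\setminus P}Z(a)\Big\},\\
Z(a)&=\min_{C\ni a}\Big\{w(C)+M_{R_a}(C_{R_a})+\sum_{R\text{ on }C,\ R\ne R_a}U_R(C_R)\Big\}.
\end{align*}
The first two minima range over the listed triples $(e,f,T)$, with path $P$ and route $Q$. The third ranges over the listed cycles.

We evaluate these recurrences from the bottom up. At the top we choose the edge set $A$ of Lemma~\ref{lem:base} that minimizes $\sum_{a\in A}Z(a)$. The number of passes at a child of $S$ exceeds the number at $S$ by at most the number of children of $S$. So every set has $O(|V|)$ passes, and the optimal outcome can be written down in polynomial time.

Every outcome is a tour. The cheapest one weighs no more than the expectation, which is at most $\ell\,w^\top x$. This proves Theorem~\ref{thm:general}.\qed

\subsection{The Path Problem}\label{sec:path}

In the Asymmetric Traveling Salesman Path Problem we are given distinct vertices $s$ and $t$, and we want a cheapest walk from $s$ to $t$ that visits every vertex. Its relaxation asks for $x\ge0$ such that
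\begin{itemize}
\item $x(\delta^+(v))-x(\delta^-(v))$ equals $1$ at $s$, $-1$ at $t$, and $0$ elsewhere;
\item $x(\delta^-(S))\ge1$ for every nonempty $S\subseteq V\setminus\{s\}$.
\end{itemize}
Add a vertex $o$ and two edges $(o,s)$ and $(t,o)$, each of value $1$ and weight $0$. This gives a solution to the tour relaxation in which $V$ is tight. By a hierarchy of $x$ we mean a hierarchy of this augmented solution that contains $V$. Cycle cut solutions are defined accordingly.

\begin{corollary}\label{cor:path}
Given a solution $x$ to the path relaxation, a hierarchy of circumference at most $\ell$, and nonnegative weights $w$, we can find in deterministic polynomial time a walk from $s$ to $t$ that visits all vertices and has weight at most $\ell\,w^\top x$.
\end{corollary}

\begin{proof}
Contracting $V$ in the augmented graph leaves a cycle with two edges. One copy of this cycle is a $1$-rounding, and hence an $\ell$-rounding. We start from it in place of Lemma~\ref{lem:base} and proceed as before. Lifting never changes the edges outside the set being expanded, so the final tour uses $(o,s)$ and $(t,o)$ exactly once. Deleting them from an Euler walk gives the required walk.
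\end{proof}

\subsection{A Larger Class with Factor Two}

The lifting theorem does not depend on how the rounding of the contracted solution was obtained. This lets us combine it with the other cases of Section~\ref{sec:marked}. Let $\cK$ be the smallest class of solutions with the following properties.
\begin{itemize}
\item It contains all half-integral solutions and all symmetric solutions, that is, nonnegative combinations of cycles with two edges.
\item It is closed under convex combinations on the same graph.
\item It contains $(G,x)$ whenever it contains $(G/S,x)$ for a tight set $S$ in which the support of $x$ has no cycle with more than two edges.
\end{itemize}

\begin{corollary}\label{cor:closure}
For every $(G,x)\in\cK$, the vector $2x$ dominates a convex combination of tours.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:easy} and Theorem~\ref{thm:lift}, the class of solutions that have a $2$-rounding has all three properties.
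\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The graphs in this section are those of Charikar, Goemans and Karloff~\cite{CGK06}, up to the way they are closed at the top. We choose the weights so that the all-$\frac12$ vector is exactly optimal, and we include a proof for completeness.

Fix integers $r\ge3$ and $k\ge1$. We define graphs $H_j$, each with a left and a right terminal. The graph $H_0$ is a single vertex, which serves as both terminals. For $j\ge1$, the graph $H_j$ consists of copies $C_1,\dots,C_r$ of $H_{j-1}$, a new left terminal $u$, and a new right terminal $v$. Let $u_i$ and $v_i$ be the left and right terminals of $C_i$, and put $u_0=v_0=u$ and $u_{r+1}=v_{r+1}=v$. We add the edges
\[
(u_i,u_{i+1})\quad\text{and}\quad(v_{i+1},v_i)\qquad\text{for }0\le i\le r .
\]
The graph $G$ consists of $H_k$ and a vertex $o$ joined in both directions to both terminals of $H_k$. Every vertex of $G$ has in-degree and out-degree two. Let $x$ be $\frac12$ on every edge.

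For $0\le j<k$, each copy of $H_j$ in $G$ charges $r^j$ to every edge that enters it. The weight $w(e)$ is the total charge on $e$.

\begin{lemma}\label{lem:lpvalue}
The vector $x$ is a cycle cut solution. It is optimal for $\LP(G,w)$ and has value $kr^k$.
\end{lemma}

\begin{proof}
Let $d(X)$ be the number of edges entering $X$. Suppose that $d(S)=2$ and that all cuts of $G/S$ and of $G/(V\setminus S)$ have at least two entering edges. Then the same holds for $G$. Indeed, a set $X$ that does not cross $S$ defines a cut in one of the two graphs, and a set $X$ that crosses $S$ satisfies
\[
d(X)\ge d(X\cap S)+d(X\cup S)-d(S)\ge2 .
\]
Now take a copy of $H_j$ with $j\ge1$. Contracting each $C_i$ and contracting everything outside the copy gives a bidirected cycle. Expanding the copies one at a time from the top therefore shows that $x$ is feasible.

Each copy of each $H_j$ is tight, and so is each prefix $\{u\}\cup C_1\cup\dots\cup C_i$ of a copy. Together with $V$ and the singletons, these sets form a binary hierarchy.

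There are $r^{k-j}$ copies of $H_j$. Every feasible vector sends at least one unit into each of them, and $x$ sends exactly one. So the optimum is $\sum_{j<k}r^{k-j}r^j=kr^k$, and $x$ attains it.
\end{proof}

Define $\gamma_0=0$ and $\gamma_j=(1-2/r)(\gamma_{j-1}+2)$. For fixed $j$ we have $\gamma_j\to2j$ as $r\to\infty$.

\begin{lemma}\label{lem:optvalue}
Every tour $F$ of $G$ has weight at least $r^k(\gamma_k-1)$.
\end{lemma}

\begin{proof}
For a copy of $H_j$ with $j\ge1$, let its \emph{flux} $\varphi$ be the number of edges of $F$ that enter its left terminal from outside the copy, minus the number that go from its left terminal to the outside. Copies of $H_0$ have flux zero. We show by induction on $j$ that the edges of $F$ inside a copy of $H_j$ weigh at least $r^j\gamma_j$ if $\varphi=0$, and at least $r^j(\gamma_j-1)$ otherwise. The case $j=0$ is trivial, and the case $j=k$ gives the lemma.

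Let $j\ge1$. Let $f_i$ and $b_i$ be the multiplicities of $(u_i,u_{i+1})$ and $(v_{i+1},v_i)$ in $F$, and put $m_i=\min\{f_i,b_i\}$. Since $F$ is balanced on every prefix, $f_i-b_i=\varphi$ for all $i$. Hence $C_i$ is entered
\[
f_{i-1}+b_i=m_{i-1}+m_i+|\varphi|
\]
times. If $j\ge2$, its flux is $f_{i-1}-f_i=m_{i-1}-m_i$. So the induction hypothesis loses the term $r^{j-1}$ only when $m_{i-1}\ne m_i$, and in that case $m_{i-1}+m_i\ge2\min\{m_{i-1},m_i\}+1$. It follows that the edges entering $C_i$ and the edges inside $C_i$ together weigh at least
\begin{equation}\label{eq:child}
r^{j-1}\big(2\min\{m_{i-1},m_i\}+|\varphi|+\gamma_{j-1}\big).
\end{equation}

If $\varphi\ne0$, then summing~\eqref{eq:child} over $i$ gives at least $r^j(\gamma_{j-1}+1)\ge r^j(\gamma_j-1)$.

If $\varphi=0$, then $f_i=b_i=m_i$. At most one $m_i$ is zero, as otherwise the copies between two such positions would be disconnected from $o$. So~\eqref{eq:child} is at least $r^{j-1}(\gamma_{j-1}+2)$ for at least $r-2$ values of $i$. The sum is at least $r^j\gamma_j$.
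\end{proof}

\section{Putting It Together: Proof of Theorem~\ref{thm:main}}

Given a cycle cut solution, we contract tight pairs until two vertices remain. By Lemma~\ref{lem:greedy} this never gets stuck, and it produces a binary hierarchy. Theorem~\ref{thm:general} with $\ell=2$ then gives a tour of weight at most $2w^\top x$.

For the path problem we contract only pairs that avoid the added vertex $o$. The proof of Lemma~\ref{lem:greedy} keeps $V$ in the hierarchy in this case, so we again obtain a binary hierarchy and can apply Corollary~\ref{cor:path}.

For the lower bound, Lemmas~\ref{lem:lpvalue} and~\ref{lem:optvalue} give cycle cut instances with integrality gap at least $(\gamma_k-1)/k$. This tends to $2-1/k$ as $r\to\infty$, and $k$ is arbitrary.

To obtain path instances, split the vertex $o$ of Section~\ref{sec:lower} into a vertex $s$ that keeps its outgoing edges and a vertex $t$ that keeps its incoming edges. The all-$\frac12$ vector is feasible for the path relaxation. It is still optimal, since no copy of any $H_j$ contains $s$. It is a cycle cut solution: we keep the sets inside $H_k$ and add the tight sets obtained from $V(H_k)$ by adjoining first $s$ and then $t$. Finally, every walk from $s$ to $t$ through all vertices yields a tour of $G$ of the same weight, so Lemma~\ref{lem:optvalue} applies.\qed

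\section{Conclusion}\label{sec:conclusion}

We proved that the integrality gap is exactly $2$ on cycle cut instances of ATSP and of its path version. The proof rests on an invariant that passes through a tight set without loss, provided that the cycles inside the set are short.

That proviso is needed for our construction. Let $G[S]$ be a cycle with $k\ge3$ edges of value $1-1/k$, and give each of its vertices one entering and one leaving edge of value $1/k$. Suppose that the marked pass enters at a uniformly random vertex and leaves at the vertex two steps before it. Then every route misses exactly one vertex, and $q$ is the cycle with coefficient $1/k$. Our procedure adds this cycle with probability one, that is, at $k$ times its coefficient. To go further, one would need to control the coupling that the outer tour presents to $S$, or to let the unmarked passes help with connectivity.

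\begin{openquestion}
Does every solution to the Held--Karp relaxation have a $2$-rounding?
\end{openquestion}

A positive answer would show that the integrality gap of ATSP is exactly $2$. By Theorem~\ref{thm:lift}, in a counterexample with the fewest vertices, every tight set with at least two vertices contains a cycle with at least three edges in the support of $x$. In particular, such a counterexample has no tight pair.

\begin{thebibliography}{AGM{\textsuperscript{+}}17}
\small

\bibitem[AGM{\textsuperscript{+}}17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis~Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Operations Research}, 65(4):1043--1061, 2017.

\bibitem[CGK06]{CGK06}
M.~Charikar, M.~X. Goemans, and H.~Karloff.
On the integrality ratio for the asymmetric traveling salesman problem.
\emph{Mathematics of Operations Research}, 31(2):245--252, 2006.

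\bibitem[Edm73]{Edm73}
J.~Edmonds.
Edge-disjoint branchings.
In R.~Rustin, editor, \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem[FGM82]{FGM82}
A.~M. Frieze, G.~Galbiati, and F.~Maffioli.
On the worst-case performance of some algorithms for the asymmetric traveling salesman problem.
\emph{Networks}, 12(1):23--39, 1982.

\bibitem[GM98]{GM98}
H.~N. Gabow and K.~S. Manu.
Packing algorithms for arborescences (and spanning trees) in capacitated graphs.
\emph{Mathematical Programming}, 82:83--109, 1998.

\bibitem[HY26]{HY26}
M.~Hajiaghayi and C.~Yun.
A common improved bound for asymmetric TSP and path TSP.
arXiv:2611.18498, 2026.

\bibitem[JKW23]{JKW23}
B.~Jin, N.~Klein, and D.~P. Williamson.
A $4/3$-approximation algorithm for half-integral cycle cut instances of the TSP.
In \emph{Integer Programming and Combinatorial Optimization (IPCO)}, 2023.

\bibitem[Ope26]{OAI26}
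OpenAI.
The strong thin tree conjecture.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[STV20]{STV20}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
A constant-factor approximation algorithm for the asymmetric traveling salesman problem.
\emph{Journal of the ACM}, 67(6), 2020.

\bibitem[TV22]{TV22}
V.~Traub and J.~Vygen.
An improved approximation algorithm for the asymmetric traveling salesman problem.
\emph{SIAM Journal on Computing}, 51(1):139--173, 2022.

\bibitem[TV25]{TV25}
V.~Traub and J.~Vygen.
\emph{Approximation Algorithms for Traveling Salesman Problems}.
Cambridge University Press, 2025.

\bibitem[Vyg26]{Vyg26}
J.~Vygen.
Better approximation guarantee for Asymmetric TSP.
arXiv:2603.14334, 2026.

\end{thebibliography}

\end{document}
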